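\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}
\title{The $3$- and $5$-local homotopy types of exceptional gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify $F_4$- and $E_6$-gauge groups over $S^4$ at the prime $3$, and $E_7$- and $E_8$-gauge groups at the prime $5$. This completes the classification at all odd primes for $F_4$ and $E_6$, and at all primes $p\geq 5$ for $E_7$ and $E_8$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Let $G$ be a simply-connected simple compact Lie group. Principal $G$-bundles over $S^4$ are classified by $k\in\pi_4(BG)\cong\Z$, and the gauge group $\G_k$ is the topological group of automorphisms of the bundle classified by $k$. For $G=SU(2)$, Kono \cite{Ko} showed that the greatest common divisor $(k,12)$ is a complete invariant of the homotopy type of $\G_k$. Crabb and Sutherland \cite{CS} showed that only finitely many homotopy types occur for each $G$. The problem is to list them.

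The groups of rank $2$ were studied by Hamanaka and Kono \cite{HK}, by Theriault \cite{Th1}, and by Kishimoto, Theriault and Tsutaya \cite{KTT}. Recently, Kameko \cite{Ka} settled the torsion prime $2$ for $G_2$. For $F_4$, $E_6$, $E_7$ and $E_8$, Hasui, Kishimoto, So and Theriault \cite{HKST} classified the $p$-local homotopy types of $\G_k$ when $H_*(G;\Z)$ has no $p$-torsion and $(G,p)\neq(E_7,5)$. Their argument needs exterior mod $p$ homology, generated by a subcomplex which splits off after one suspension. To our knowledge, no classification was known for any of these four groups at a torsion prime.

In this paper, we settle $(E_7,5)$ and the torsion cases $(F_4,3)$, $(E_6,3)$ and $(E_8,5)$. We write $\simeq_{(p)}$ for $p$-local homotopy equivalence.

\begin{theorem}\label{thm:main}
Let $p\geq3$ if $G=F_4,E_6$ and $p\geq5$ if $G=E_7,E_8$. Put
\begin{align*}
N(F_4)&=3^3\cdot5^2\cdot13,& N(E_6)&=3^3\cdot5^2\cdot7\cdot13,\\
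N(E_7)&=7\cdot11\cdot19,& N(E_8)&=5^4\cdot7^2\cdot11^2\cdot13\cdot19\cdot31.
\end{align*}
Then $\G_k\simeq_{(p)}\G_{k'}$ if and only if $(k,N(G))$ and $(k',N(G))$ have the same $p$-primary part. The same holds for gauge groups over any closed simply-connected $4$-manifold.
\end{theorem}

The cases over $S^4$ not contained in \cite{HKST} are the following.

\begin{proposition}\label{prop:local}
{\rm(1)} For $G=F_4,E_6$, we have $\G_k\simeq_{(3)}\G_{k'}$ if and only if $(k,27)=(k',27)$.\\
{\rm(2)} For $G=E_7$, we have $\G_k\simeq_{(5)}E_7\times\Omega^4E_7$ for all $k$.\\
{\rm(3)} For $G=E_8$, we have $\G_k\simeq_{(5)}\G_{k'}$ if and only if $(k,625)=(k',625)$.
\end{proposition}

We recall how the problem is related to a Samelson product. By Gottlieb \cite{Go}, evaluation at the base point gives a fiber sequence
\[
\G_k\stackrel{h_k}{\longrightarrow}G\stackrel{\partial_k}{\longrightarrow}\Omega^3_0G\to B\G_k\to BG,
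\]
in which $h_k$ is a loop map. Let $i_3$ generate $\pi_3(G)$, and let $\theta=\langle i_3,1\rangle\in[\Sigma^3G,G]$ be its Samelson product with the identity map. It has finite order, and by Lang \cite{La} the adjoint of $\partial_k$ is $k\theta$. Our main work is to determine this order.

\begin{theorem}\label{thm:order}
For $(G,p)=(F_4,3)$, $(E_6,3)$, $(E_7,5)$, $(E_8,5)$, the order of $\theta$ in $[\Sigma^3G,G]_{(p)}$ is $27$, $27$, $1$, $625$, respectively.
\end{theorem}

The prime $2$ and the cases $(E_7,3)$, $(E_8,3)$ remain open. For some of them we obtain lower bounds, which we do not claim to be sharp.

\begin{theorem}\label{thm:bounds}
Let $M=2^6$ for $G=F_4$ and $M=2^9\cdot3^2$ for $G=E_8$. Then $M$ divides the order of $\theta$, and $\G_k\simeq\G_{k'}$ implies $(k,M)=(k',M)$.
\end{theorem}

Together with Theorem~\ref{thm:main}, this gives at least $10800$ homotopy types of $E_8$-gauge groups over $S^4$.

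The proof of Theorem~\ref{thm:order} has three steps. First, we replace $\Sigma^3G$ by a small complex outside which $\theta$ is controlled by the multiplication of $G$. For $E_8$, this complex has twelve cells and dimension $62$. This step extends the reduction of Kishimoto, Kono and Tsutaya \cite{KKT} to groups with torsion. Second, we show that on this complex the order is detected by K-theory. The element $\beta_1$ is a possible further obstruction at the torsion primes, and we have to exclude it. Third, we compute in K-theory. Using representations to compute Samelson products goes back to \cite{HK}, and to \cite{HKMO,HKST} for exceptional groups. Some of our numerical coefficients also occur in \cite{HKST}. Adams operations in $K^*(E_8)$ were found by Davis \cite{Da} with a computer; we obtain what we need by hand from modular forms.

Except where another prime is mentioned, $(G,p)$ is one of the four pairs in Theorem~\ref{thm:order}. Spaces and spectra are localized at $p$, and cohomology has coefficients in $\F_p$ unless indicated otherwise. Cell structures are minimal. We write $Z^{(n)}$ for the $n$-skeleton, $C(f)$ for a mapping cone, and $\{-,-\}$ for stable homotopy classes.

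In Section~\ref{sec:2}, we compute some homotopy groups. In Section~\ref{sec:3}, we prove Theorem~\ref{thm:order} assuming Propositions~\ref{prop:red}, \ref{prop:low}, \ref{prop:up} and \ref{prop:num}. These are proved in Sections~\ref{sec:4}, \ref{sec:5} and \ref{sec:6}. In Section~\ref{sec:7}, we deduce the classification.

\section{Homotopy groups}\label{sec:2}

By Harper \cite{Hp}, Harris \cite{Hr}, Mimura, Nishida and Toda \cite{MNT} and Wilkerson \cite{Wi}, there are maps $i_X\colon X\to G$ and $i_Y\colon Y\to G$ whose product $X\times Y\to G$ is a homotopy equivalence, with the following cohomology.
\[
\begin{array}{c|l|l}
(G,p)&H^*(X)&H^*(Y)\\ \hline
(F_4,3)&\Lambda(x_3,x_7)\otimes\F_3[x_8]/(x_8^3)&\Lambda(x_{11},x_{15})\\
(E_6,3)&H^*(F_4)&\Lambda(x_9,x_{17})\\
(E_7,5)&\Lambda(x_3,x_{11},x_{19},x_{27},x_{35})&\Lambda(x_{15},x_{23})\\
(E_8,5)&\Lambda(x_3,x_{11},x_{27},x_{35})\otimes\F_5[x_{12}]/(x_{12}^5)&\Lambda(x_{15},x_{23},x_{39},x_{47})
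\end{array}
\]
For $E_6$, the map $i_X$ is the inclusion of $F_4$. For $E_7$, the space $Y=B(15,23)$ is an $S^{15}$-bundle over $S^{23}$ with characteristic element $\alpha_1$. We have $\PP^1x_n=x_{n+2p-2}$ for $n=3,11$ in $F_4$, for $n=3,15$ in $E_7$, and for $n=3,15,27,39$ in $E_8$. Also $\beta x_7=x_8$ in $F_4$ and $\beta x_{11}=x_{12}$ in $E_8$. The $3$-connective cover $X\langle3\rangle$ has cohomology
\begin{align*}
F_4&:\ \F_3[y_{18}]\otimes\Lambda(y_{19},y_{23}),&&\beta y_{18}=y_{19},\quad\PP^1y_{19}=y_{23},\\
E_7&:\ \F_5[y_{50}]\otimes\Lambda(y_{11},y_{19},y_{27},y_{35},y_{51}),\\
E_8&:\ \F_5[y_{50}]\otimes\Lambda(y_{27},y_{35},y_{51},y_{59}),&&\beta y_{50}=y_{51}.
\end{align*}
In the last line, $y_{27}$ and $y_{35}$ are the images of $x_{27}$ and $x_{35}$. See \cite{Mi} for the cohomology of $G$. That of the covers follows from the fibration $X\langle3\rangle\to X\to K(\Z,3)$.

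We use the following stable stems \cite{Ra}. For $p=3$ and $0<n<20$, the group $\pi_n^s$ has order $3$ for $n=3,7,10,13,15,19$, has order $9$ for $n=11$, and is zero otherwise. For $p=5$ and $0<n\leq83$, it is zero unless $n\equiv7\bmod8$ or $n=38,45,76,83$. It has order $5$ for $n=7,15,23,31$. In the last four degrees it has order $5$ and is generated by $\beta_1$, $\alpha_1\beta_1$, $\beta_1^2$, $\alpha_1\beta_1^2$.

Let $H$ be a connected H-space of finite type, and let $P\colon H\to H$ be the squaring map. It acts by $2^n$ on the $n$-th quotient of the filtration of $H^*(H)$ by powers of the augmentation ideal. Since $2$ is a primitive root modulo $p$, there is a splitting \cite{Co}
\[
\Sigma H\simeq\bigvee_{a=1}^{p-1}\Sigma H_a,
\]
where $\Sigma H_a$ is the mapping telescope of $\prod_{b\neq a}(\Sigma P-2^b)$. The cells of the spectrum $H_a$ correspond to monomials of length congruent to $a$ modulo $p-1$.

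\begin{lemma}\label{lem:stable}
Suppose that $H$ is $(e-1)$-connected, $e\geq2$, and that $H^*(H)$ is a free graded commutative algebra. Below dimension $pe$, the cells of $H_1$ correspond to the generators of $H^*(H)$. The map $[Z,H]\to\{Z,H_1\}$ is bijective if $\dim Z\leq pe-3$.
\end{lemma}

\begin{proof}
A monomial of degree less than $pe$ has length less than $p$, which gives the first claim. No Dyer--Lashof operation contributes to $H_*(\Omega^\infty\Sigma^\infty H)$ below degree $pe$ \cite{CLM}. So, in this range, the homology of the retract $\Omega^\infty H_1$ is free graded commutative on $H_*(H_1)$. The map $H\to\Omega^\infty H_1$ is surjective in cohomology, because the image contains a set of generators. By counting dimensions, it is an isomorphism below degree $pe$.
\end{proof}

Put $A=Y_1$ and $V=\Sigma^3Y_1$. Let $U$ be the $26$-, $38$- or $62$-skeleton of $\Sigma^3X_1$ for $G=F_4$, $E_7$ or $E_8$, respectively. The dimensions of the cells are as follows.
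\[
\begin{array}{c|l|l|l}
G&U&V&A\\ \hline
F_4&6,10,11,21,22,26&14,18&11,15\\
E_6&&12,20&9,17\\
E_7&6,14,22,30,38&18,26&15,23\\
E_8&6,14,15,30,38,53,54,62&18,26,42,50&15,23,39,47
\end{array}
\]
Cells of $U$ in consecutive dimensions are joined by a Bockstein. For $F_4$ we have $U=\Sigma^3X_1$. For $E_7$, the complex $\Sigma^3X_1$ has one more cell, of dimension $98$. Lemma~\ref{lem:stable} applies to maps from $U$ and $V$ into $Y$, and also into $X\langle3\rangle$ when $G\neq E_6$. In particular, $[U,Y]\cong\{U,A\}$.

\begin{proposition}\label{prop:soft}
The following hold.\\
{\rm(1)} For $F_4$, the groups $[U,X]$ and $[V,G]$ are annihilated by $27$.\\
{\rm(2)} For $E_6$, the group $[V,G]$ is annihilated by $27$.\\
{\rm(3)} For $E_7$ and $E_8$, we have $[Z,X]=0$ for every skeleton $Z$ of $U$.\\
{\rm(4)} For $E_8$, the group $[V,G]$ is annihilated by $625$.
\end{proposition}

\begin{proof}
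We use Lemma~\ref{lem:stable} and the list of stable stems throughout.

(1) The relevant cells of $X\langle3\rangle_1$ have dimensions $18,19,23$. Hence $\pi_n(X)=0$ for $3<n<18$ and $n=20$, and the groups $\pi_{18}(X)$, $\pi_{21}(X)$, $\pi_{26}(X)$ have orders at most $3,3,9$. The group $\pi_{22}(X)$ vanishes because $\PP^1y_{19}=y_{23}$. So $[U,X]$ has order at most $27$. Moreover, $\pi_{14}(Y)=0$ and $\pi_{18}(Y)$ has order at most $9$. So $9$ annihilates $[V,G]$.

(2) The same description gives $\pi_{12}(F_4)=\pi_{20}(F_4)=0$. Thus $[V,G]\cong\{\Sigma^3A,A\}$, which has order at most $3\cdot9\cdot3$. For a finite spectrum $C$, the unit followed by the trace,
\begin{equation}\label{eq:trace}
\pi_n^s\to\{\Sigma^nC,C\}\to\pi_n^s,
\end{equation}
is multiplication by the Euler characteristic. For $C=A$ this is $-2$. Hence $\pi_3^s\cong\Z/3$ is a direct summand, and its complement has order at most $27$.

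(3) For every cell of $U$ and every cell of $X\langle3\rangle_1$, the stable stem given by the difference of their dimensions is zero.

(4) For the same reason, $[V,Y]=0$ and $\pi_{18}(X)=\pi_{26}(X)=0$. Put $B=X\langle3\rangle_1$ and $C=B^{(35)}=S^{27}\cup_{\alpha_1}e^{35}$. Since $\PP^1x_{39}=x_{47}$, we have $V/V^{(26)}\simeq\Sigma^{15}C$ stably. So $[V,X]$ is a quotient of the middle group in the exact sequence
\[
\{\Sigma^{15}C,C\}\to\{\Sigma^{15}C,B\}\to\{\Sigma^{15}C,B/C\}\cong\Z/5.
\]
The first group has order at most $5^4$, and by \eqref{eq:trace} it has $\pi^s_{15}\cong\Z/5$ as a direct summand. Hence it is annihilated by $125$.
\end{proof}

The last cell of $\Sigma^3X_1$ for $E_7$ requires an unstable computation.

\begin{proposition}\label{prop:98}
At the prime $5$, we have $\pi_{98}(B(15,23))=0$.
\end{proposition}

\begin{proof}
Consider the exact sequence
\[
\pi_{99}(S^{23})\stackrel{\partial}{\longrightarrow}\pi_{98}(S^{15})\to\pi_{98}(B(15,23))\to\pi_{98}(S^{23}).
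\]
The outer groups are stable, so the last is zero and the first is generated by $\beta_1^2$. The element $\partial\beta_1^2$ stabilizes to a nonzero multiple of $\alpha_1\beta_1^2$, which generates $\pi_{83}^s$. It remains to show that $\pi_{98}(S^{15})\to\pi_{83}^s$ is injective. For the fiber $W_n$ of $S^{2n-1}\to\Omega^2S^{2n+1}$, there is an exact sequence \cite[Chapter XIII]{To}
\[
\pi_{i+2}(S^{10n-1})\to\pi_i(W_n)\to\pi_{i+3}(S^{10n+1}).
\]
For $i=2n+82$ and $n\geq8$, the outer groups are $\pi^s_{85-8n}$ and $\pi^s_{84-8n}$, and both vanish. So all double suspensions from $S^{15}$ onwards are injective in the $83$-stem.
\end{proof}

\section{Proof of Theorem~\ref{thm:order}}\label{sec:3}

We first state the four propositions whose proofs are postponed. Put $U^+=U$ for $F_4$ and $E_8$, and $U^+=\Sigma^3X_1$ for $E_6$ and $E_7$. We map $U^+\vee V$ to $\Sigma^3G$ by $i_X$ and $i_Y$.

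\begin{proposition}\label{prop:red}
The complex $U^+\vee V$ is a retract of $\Sigma^3G$. If $k\theta$ is null on the $(n+3)$-skeleton of $U^+\vee V$, then it is null on $\Sigma^3G^{(n)}$.
\end{proposition}

Next, let $G$ be $F_4$, $E_7$ or $E_8$, and let $\rho$ be its irreducible representation of dimension $26$, $56$ or $248$. We regard $H^*(BG;\Q)$ as the ring of Weyl invariant polynomials on the Cartan subalgebra. The set $D$ of degrees of its generators is
\[
\{2,6,8,12\},\quad\{2,6,8,10,12,14,18\},\quad\{2,8,12,14,18,20,24,30\},
\]
respectively. The generator of $H^4(BG;\Z)$ is $c(v)=(v,v)/2$, where the coroots of long roots have square length $2$. Put $s_n=\sum_\lambda\lambda^n$, summed over the weights of $\rho$, so that $\ch_n\rho=s_n/n!$. The $s_d$ with $d\in D$ are polynomial generators \cite{Me}.

Let $Q$ be the space of indecomposables of $H^*(BG;\Q)$. We write its elements as vectors $m=(m_d)_{d\in D}$ with respect to the basis $\ch_d\rho$. Let $L\subset Q$ be the $\Z_{(p)}$-span of the Chern characters of elements of the augmentation ideal of $R(G)$. The cohomology suspension gives $H^*(G;\Q)=\Lambda Q$, and by Hodgkin \cite{Ho} the Chern character identifies $K^*(G)$ with $\Lambda L$. The class of $\rho-\dim\rho$ is $\bar\rho=(1,\dots,1)$.

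We multiply vectors componentwise. Put $[j]=(j^{d-1})_{d\in D}$. Let $R$ be the $\Z_{(p)}$-span of the $[j]$ with $j\geq1$, and let $R'$ be the span of those with $j$ prime to $p$. Modulo the square of the augmentation ideal, $\lambda^j$ acts as $\pm\psi^j/j=\pm[j]$. Hence $L$ is an $R$-module containing $R$.

If $d\in D$ and $d+2\notin D$, we write $\ch_{d+2}\rho$ as a polynomial in $c$ and the $s_e$ with $e\in D$, $e>2$, and we define $r_d\in\Q$ by
\[
\frac{\partial}{\partial c}\,\ch_{d+2}\rho\equiv r_d\,\ch_d\rho\quad\text{modulo decomposables.}
\]

\begin{proposition}\label{prop:low}
Let $p$ be any prime. If $k\theta$ is $p$-locally null, there is $m\in L$ such that $m_d=kr_d$ whenever $d\in D$ and $d+2\notin D$. If $p=2$ and $G=F_4$ or $E_8$, we may take $m\in2L$.
\end{proposition}

The next proposition is a partial converse. Let $J$ be the $K(1)$-localization of $A$. Let $D_Y$ be the set of $d$ such that $A$ has a cell of dimension $2d-1$. We consider the following complexes $Z$, and we let $D_Z$ be the set of $d$ such that $H^{2d+2}(Z;\Q)\neq0$ and $d+2\notin D_Y$.
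\[
\begin{array}{c|c|l|l}
(G,p)&Z&D_Y&D_Z\\ \hline
(F_4,3)&U&6,8&2,12\\
(E_7,5)&U&8,12&2,14,18\\
(E_8,5)&U&8,12,20,24&2,14,30\\
(E_8,5)&U^{(38)}&8,12,20,24&2,14
\end{array}
\]
In each case, $d+2\notin D$ for all $d\in D_Z$.

\begin{proposition}\label{prop:up}
Let $(G,p,Z)$ be in this table. Suppose that the component of $k\theta|_Z$ in $[Z,X]$ is zero, and that some $m\in L$ satisfies $m_d=kr_d$ for all $d\in D_Z$. Then the component of $k\theta|_Z$ in $[Z,Y]\cong\{Z,A\}$ maps to zero in $\{Z,J\}$.
\end{proposition}

\begin{proposition}\label{prop:num}
{\rm(1)} We have
\begin{align*}
F_4&:& r_2&=\tfrac16,& r_8&=\tfrac1{20},& r_{12}&=\tfrac{71}{2340},\\
E_7&:& r_2&=\tfrac16,& r_{14}&=\tfrac{59}{1914},& r_{18}&=\tfrac{9533}{420318},\\
E_8&:& r_2&=\tfrac15,& r_{14}&=\tfrac{29}{600},& r_{30}&=\tfrac{39675239}{1892891000}.
\end{align*}
{\rm(2)} For $F_4$ and any $p$, the $R$-module $L$ is generated by $\bar\rho$ and $(2,-8,16,-64)$.\\
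{\rm(3)} For $E_8$ and $p=2,3,5$, every $m\in L$ satisfies $m_{30}-m_{14}\in960\,\Z_{(p)}$.\\
{\rm(4)} For $(F_4,3)$, $(E_7,5)$ and $(E_8,5)$, the lattices $L$ and $R'$ have the same projection to the coordinates in $D_Y$.\\
{\rm(5)} For $(E_7,5)$, the map $i_Y$ may be chosen to factor through $F_4\subset E_7$.
\end{proposition}

We fix $i_Y$ as in (5). These propositions give the lower bounds at once.

\begin{proposition}\label{prop:lower}
The order of $\theta$ is divisible by $2^6\cdot3^3$ for $F_4$, by $3^3$ for $E_6$, and by $2^9\cdot3^2\cdot5^4$ for $E_8$.
\end{proposition}

\begin{proof}
For $F_4$, Proposition~\ref{prop:num} (2) shows that every $m\in L$ satisfies $m_{12}\equiv m_2\bmod3$ if $p=3$, and $m_{12}\equiv m_8\bmod16$ if $p=2$. For $E_8$, we use Proposition~\ref{prop:num} (3). The claims follow from Proposition~\ref{prop:low} and the values
\[
r_{12}-r_2=-\frac{319}{2340},\quad r_{12}-r_8=-\frac{23}{1170},\quad
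r_{30}-r_{14}=-\frac{77721739}{2^2\cdot3\cdot5^3\cdot7\cdot11\cdot13\cdot31\cdot61}.
\]
The inclusion $F_4\to E_6$ is a homomorphism which preserves $i_3$ and has a $3$-local left homotopy inverse. This gives the claim for $E_6$.
\end{proof}

For the upper bounds, we have to control the classes which vanish in $J$.

\begin{lemma}\label{lem:beta}
{\rm(1)} For $(G,Z)=(E_7,U)$ and $(E_8,U^{(38)})$, the map $\{Z,A\}\to\{Z,J\}$ is injective.\\
{\rm(2)} Let $b=21$ for $F_4$ and $b=53$ for $E_8$. Then $\{U,A\}\to\{U,J\}\oplus\{U^{(b)},A\}$ is injective.
\end{lemma}

\begin{proof}
The groups of maps to $A$ in the statement are finite, so we may complete $A$ at $p$. The fiber of $A\to J$ is $F=F_0\wedge A$, where $F_0$ is the fiber of the map from the $p$-complete sphere to its $K(1)$-localization. The homotopy of $F_0$ consists of groups in the negative degrees congruent to $-2$ modulo $2p-2$, and of the cokernel of the $J$-homomorphism in positive degrees \cite{Bo,Ra}. In the range needed here, the latter is generated by $\beta_1$ and $\alpha_1\beta_1$, in degrees $10,13$ for $p=3$ and $38,45$ for $p=5$.

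Compare this with the cells of $U$ and $A$. If $U$ has an $n$-cell and $n\neq b$, then $\pi_n(F)=0$; for $E_7$ there is no exception. This proves (1). The group $\pi_b(F)$ has order at most $p$, and is generated by $\beta_1$ on the bottom cell. The map $\{U,F\}\to\{U^{(b)},F\}$ is injective, and $\pi_b(F)\to\{U^{(b)},F\}$ is surjective. So (2) follows if both of the maps
\[
\pi_b(F)\to\pi_b(A)\to\{U^{(b)},A\}
\]
are injective.

For the first map, we use the Adams spectral sequence. Steenrod operations of degree less than $2p(p-1)$ act on $H^*(A)$ through powers of $\PP^1$. Hence the bottom two classes span a direct summand of this module. The class in $\mathrm{Ext}^2$ detecting $\beta_1$ is nonzero for this summand, since $\mathrm{Ext}^{1,2(p-1)^2}(\F_p,\F_p)=0$. It is not hit by a differential, since $H_{b+1}(A)=0$. Thus $\beta_1\neq0$ in $\pi_b(A)$.

The kernel of the second map is the image of $\{\Sigma U^{(b-1)},A\}$. For $F_4$, the complex $\Sigma U^{(b-1)}$ has cells of dimensions $7,11,12$ and has $H^{11}(-;\Z_{(3)})=0$. Since $\pi_7(A)=\pi_{12}(A)=0$, this group is zero. For $E_8$, the cells have dimensions $7,15,16,31,39$. We have $H^{15}(-;\Z_{(5)})=0$ and $\pi_n(A)=0$ for $n=7,16,31$. So every stable map to $A$ factors through the pinch map to $S^{39}$. Its image in $\pi_{53}(A)$ is zero because $\pi^s_{14}=0$.
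\end{proof}

\begin{lemma}\label{lem:top}
For $(E_7,5)$, if $\theta$ is null on $\Sigma^3G^{(94)}$, then it is null on $\Sigma^3G^{(95)}$.
\end{lemma}

\begin{proof}
Let $\psi\colon G\to G$ be the loop map of the unstable Adams operation $\psi^{13}$ on $BG$ \cite{Wi}. It acts by $13^d$ on indecomposables of degree $2d-1$. The self-map $g\mapsto\psi(g)g$ therefore acts by $13^d+1$, which is a unit exactly for $d=8,12$. As in \cite{Wi}, the cohomology of its mapping telescope is a subalgebra of $H^*(G)$ which is exterior on generators of degrees $15$ and $23$. So $i_Y$ induces an equivalence from $Y$ to the telescope. By Proposition~\ref{prop:98}, $\psi_*+1$ is nilpotent on the finite group $\pi_{98}(G)$.

Let $\phi$ be the restriction of $\theta$ to $\Sigma^3G^{(95)}$. It factors through the wedge of spheres $\Sigma^3(G^{(95)}/G^{(94)})$, so it is annihilated by a power of $\psi_*+1$. Every monomial of degree $95$ has length $5$, so $\psi$ acts on this wedge by $13^{50}$. Naturality of the Samelson product gives $\psi\circ\theta\simeq13^2\,\theta\circ\Sigma^3\psi$. Hence $\psi_*\phi=13^{52}\phi$. Since $13^{52}+1$ is a unit, $\phi=0$.
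\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Proposition~\ref{prop:lower}, only the upper bounds remain. We first describe some projections of $R$. For $(F_4,3)$, the projection to the coordinates $(2,12)$ contains $(1,1)$ and $(2,2^{11})$, hence contains $3\Z_{(3)}^2$. For $p=5$, the projection to the coordinates $(2,14,e)$, where $e=18$ or $30$, is
\begin{equation}\label{eq:proj}
\{(m_2,m_{14},m_e)\in\Z_{(5)}^3\mid m_2\equiv m_{14}\equiv m_e\bmod5\}.
\end{equation}
Indeed, it is contained in this lattice of index $25$, and the determinant of $[1]$, $[2]$, $[5]$ has valuation $2$. For $G\neq E_6$, let $f\in\{U,A\}$ be the $Y$-component of $\theta|_U$.

Let $G=F_4$. By Proposition~\ref{prop:soft} (1), $27\theta$ is null on $V$, and its component in $[U,X]$ is zero. Since $27r_2$ and $27r_{12}$ lie in $3\Z_{(3)}$, Proposition~\ref{prop:up} shows that $27f$ vanishes in $J$. The groups $\{U^{(20)},A\}$ and $\pi_{21}(A)$ have order at most $3$, so $9f$ is null on $U^{(21)}$. By Lemma~\ref{lem:beta} (2), $27f=0$. By Proposition~\ref{prop:red}, $27\theta=0$.

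Let $G=E_6$. By naturality, $27\theta$ is null on $\Sigma^3F_4$, hence on $U^+$. It is null on $V$ by Proposition~\ref{prop:soft} (2). So $27\theta=0$ by Proposition~\ref{prop:red}.

Let $G=E_7$. The subgroup $F_4$ commutes with a subgroup of type $A_1$ and Dynkin index $3$ \cite{Dy}. Thus $3\theta$, and hence $\theta$, is null on $\Sigma^3F_4$. So $\theta$ is null on $V$. We have $r_2\equiv r_{14}\equiv r_{18}\equiv1\bmod5$. By \eqref{eq:proj}, Propositions~\ref{prop:soft} (3) and \ref{prop:up} and Lemma~\ref{lem:beta} (1), $\theta$ is null on $U$. By Proposition~\ref{prop:red}, it is null on $\Sigma^3G^{(94)}$. By Lemma~\ref{lem:top}, it is null on $\Sigma^3G^{(95)}$, and therefore on the $98$-dimensional complex $U^+$. Applying Proposition~\ref{prop:red} again, we obtain $\theta=0$.

Let $G=E_8$. By Proposition~\ref{prop:soft}, $625\theta$ is null on $V$, and $[U,X]=0$. The valuations of $r_2$, $r_{14}$, $r_{30}$ are $-1$, $-2$, $-3$. By \eqref{eq:proj}, Proposition~\ref{prop:up} applies to $(Z,k)=(U,625)$ and $(U^{(38)},125)$. The first application shows that $625f$ vanishes in $J$. The second, with Lemma~\ref{lem:beta} (1), shows that $125f$ is null on $U^{(38)}$. Since $\pi_{53}(A)$ has order $5$, the map $625f$ is null on $U^{(53)}$. By Lemma~\ref{lem:beta} (2), $625f=0$. By Proposition~\ref{prop:red}, $625\theta=0$.
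\end{proof}

\section{Proof of Proposition~\ref{prop:red}}\label{sec:4}

Let $\omega\colon\Sigma^3(G\wedge G)\to\Sigma^3G$ be the suspended Hopf construction on the multiplication. For maps $f,g\colon W\to G$, we have
\begin{equation}\label{eq:hopf}
\Sigma^3(f\cdot g)\simeq\Sigma^3f+\Sigma^3g+\omega\circ\Sigma^3((f\wedge g)\circ\bar\Delta),
\end{equation}
where $\bar\Delta$ is the reduced diagonal. We call a map to $\Sigma^3G$ \emph{decomposable} if it factors through $\omega$. For example, $\Sigma^3P-2$ is decomposable. The following lemma holds at any prime.

\begin{lemma}\label{lem:prod}
Let $f\colon W\to G$ and $g\colon W'\to G$ be maps such that $k\theta\circ\Sigma^3f$ and $k\theta\circ\Sigma^3g$ are null. Then $k\theta\circ\omega\circ\Sigma^3(f\wedge g)$ is null.
\end{lemma}

\begin{proof}
Both maps lift through the loop map $h_k$, and hence so does their product $W\times W'\to G$. Apply \eqref{eq:hopf} to this product, and use the fact that $\Sigma^3(W\times W')\to\Sigma^3(W\wedge W')$ has a section.
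\end{proof}

\begin{lemma}\label{lem:wedge}
There is a decomposable map $T\to\Sigma^3G$ such that $U^+\vee V\vee T\to\Sigma^3G$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Filter $H_*(G)$ by the annihilators of the powers of the augmentation ideal of $H^*(G)$. The associated graded Hopf algebra is graded commutative. It has generators $a_n$ dual to the $x_n$, with $a_n^2=0$ for odd $n$ and $a_n^p=0$ for even $n$ as its only relations. Since the generators have distinct degrees, the leading terms of classes from $X$ and from $Y$ span the subalgebras on the corresponding generators. The map $\omega$ induces the Pontryagin product. We take $T$ to be the wedge of the following complexes.

(i) The complex $\Sigma^3(X\wedge Y)$, mapped by $\omega\circ\Sigma^3(i_X\wedge i_Y)$. Its leading terms are the monomials involving generators of both factors.

(ii) The complexes $\Sigma^3X_a$ and $\Sigma^3Y_a$ for $a\neq1$, mapped to $\Sigma^3G$ and then composed with $\Sigma^3P-2$. This composition multiplies leading terms by the unit $2^a-2$. So we obtain the monomials from a single factor whose length is not congruent to $1$.

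Together with $U^+$ and $V$, these account for every monomial exactly once, unless $G=E_8$. For $E_8$, the missing monomials are those of length $5$ in $X$ which involve $a_{27}$ or $a_{35}$. They have degree at least $65$. The other monomials of length $5$ in $X$ have degrees $50,51,59$ and belong to $U$. We add the following complexes.

(iii) Let $M_1=G^{(12)}$ and $M_2=X\langle3\rangle^{(35)}$. Their reduced homology maps to primitive classes with leading terms $a_3,a_{11},a_{12}$ and $a_{27},a_{35}$, respectively. For $(s,t)=(4,1)$ and $(3,2)$, iterating $\omega$ gives a decomposable map
\[
\Sigma^3(M_1^{\wedge s}\wedge M_2^{\wedge t})\to\Sigma^3G.
\]
Since $s!\,t!$ is a unit, averaging over the permutations of the factors splits off a summand of the source, as in \cite{CN}. Its homology consists of the tensors which are graded symmetric in each group of factors. These map to unit multiples of the monomials of length $s$ in $a_3,a_{11},a_{12}$ and length $t$ in $a_{27},a_{35}$. These are exactly the missing monomials.

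Thus the map in the statement is an isomorphism in mod $p$ homology, and so it is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
The first claim follows from Lemma~\ref{lem:wedge}. We prove that $k\theta$ is null on $\Sigma^3G^{(l)}$ by induction on $l\leq n$. Suppose that it is null on $\Sigma^3G^{(l-1)}$. By Lemma~\ref{lem:prod}, $k\theta\circ\omega$ is null on $\Sigma^3(G^{(l-1)}\wedge G^{(l-1)})$, which contains the $(l+3)$-skeleton of $\Sigma^3(G\wedge G)$. Hence $k\theta$ is null on $T^{(l+3)}$. By assumption, it is then null on the $(l+3)$-skeleton of $U^+\vee V\vee T$. The inclusion of $\Sigma^3G^{(l)}$ factors through this skeleton.
\end{proof}

\section{Proof of Propositions~\ref{prop:low} and \ref{prop:up}}\label{sec:5}

Let $\iota\colon\Sigma G\to BG$ be the canonical map. The attaching map $\Sigma^4G\to S^4\vee\Sigma G$ of the product, followed by $k\vee\iota$, is the Whitehead product $w\colon\Sigma^4G\to BG$. Up to sign, $w\simeq\iota\circ\Sigma(k\theta)$. By the \emph{top component} of a class on $S^4\times\Sigma G$, we mean its component on $S^4\wedge\Sigma G$, regarded as a class on $G$.

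\begin{lemma}\label{lem:der}
Let $\varphi\colon H^*(BG;\Q)\to H^*(S^4\times\Sigma G;\Q)$ be a graded ring homomorphism which restricts to $(k\vee\iota)^*$ on the wedge. If $d\in D$ and $d+2\notin D$, then the top component of $\varphi(\ch_{d+2}\rho)$ is $kr_d\,\ch_d\rho\in Q$.
\end{lemma}

\begin{proof}
Let $u$ generate $H^4(S^4)$. Then $u^2=0$, and products in $\widetilde H^*(\Sigma G;\Q)$ vanish. So $\varphi$ annihilates monomials of length at least $3$, and those of length $2$ which do not involve $c$. It sends $cs_d$ to $ku\cdot\iota^*s_d$ for $d>2$, and $c^2$ to $2ku\cdot\iota^*c$. Since $\ch_{d+2}\rho$ has no linear term, the claim follows from the definition of $r_d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
After multiplying $k$ by an integer prime to $p$, we may assume that $k\theta$ is null integrally. Then $k\vee\iota$ extends to $g\colon S^4\times\Sigma G\to BG$. The top component of $g^*\rho$ lies in $K^{-1}(G)\subset\Lambda L$. Let $m\in L$ be its part of length one. By Lemma~\ref{lem:der}, $m_d=kr_d$.

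For $F_4$ and $E_8$, all representations are real. Therefore $KO^*(G)$ is a free $KO^*$-module on the square-free monomials in the classes in $KO^{-1}(G)$ of the fundamental representations \cite{Se}. The top component of $g^*\rho$ comes from $KO^{-5}(G)$. Its part of length one has coefficients in $KO^{-4}(\mathrm{pt})$, whose image in $K^{-4}(\mathrm{pt})$ is divisible by $2$. So $m\in2L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:up}]
We use Proposition~\ref{prop:num} (4), which is proved independently in Section~\ref{sec:6}. There are maps
\[
S^4\times\Sigma G\longrightarrow C(w)\longleftarrow\Sigma C(k\theta)
\]
which commute, up to sign, with the pinch maps to $\Sigma^5G$. Since $w$ has finite order and $K^*(G)$ is torsion-free, $\rho-\dim\rho$ extends to a class $\rho'\in\widetilde K(C(w))$. By adding a class from $\Sigma^5G$, we arrange that its pullback to $S^4\times\Sigma G$ has top component $m$. Extending the polynomial generators gives a graded ring homomorphism $\sigma\colon H^*(BG;\Q)\to H^*(C(w);\Q)$ which splits the restriction.

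Let $d\in D_Z$. The difference $\ch_{d+2}\rho'-\sigma(\ch_{d+2}\rho)$ comes from $\Sigma^5G$. By Lemma~\ref{lem:der}, its top component on $S^4\times\Sigma G$ is $(m_d-kr_d)\ch_d\rho=0$. So the difference is zero. The class $\sigma(\ch_{d+2}\rho)$ is decomposable, so it vanishes on the suspension $\Sigma C(k\theta)$. Hence $\bar\rho$ extends to a class in $K^{-1}(C(k\theta))$ whose Chern character vanishes in degree $2d+3$ for all $d\in D_Z$.

By assumption, $k\theta|_Z\simeq i_Y\circ g$ for a map $g\colon Z\to Y$. Since $Z$ is a suspension, $P\circ g\simeq2g$. Thus $\Sigma^\infty g$ has zero component in $Y_a$ for $a\neq1$, and it factors through the corresponding stable map $f\colon Z\to A$. We obtain a stable map $C(f)\to C(k\theta)$. Pulling back our class gives $\xi\in K^{-1}(C(f))$, which extends $\bar\rho|_A$. By the definition of $D_Z$, the Chern character of $\xi$ is concentrated in the degrees $2d-1$ with $d\in D_Y$.

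The group $K^*(Z)$ is torsion-free. For $E_7$, this holds because all cells are even. For $Z=U$ in the other cases, it follows from Proposition~\ref{prop:red}. For $U^{(38)}$, the only torsion in integral cohomology is $\Z/5$ in degree $15$, and it is hit by the Atiyah--Hirzebruch differential $\beta\PP^1$. Consequently $K^{-1}(C(f))$ is torsion-free.

The restriction $K^{-1}(G)\to K^{-1}(A)$ is surjective, since $A$ is a stable retract of $G$. It annihilates decomposables, since $H^*(Y;\Q)$ has no decomposables in the degrees of the cells of $A$. So $K^{-1}(A)$ is the projection of $L$ to the coordinates in $D_Y$. By Proposition~\ref{prop:num} (4), it is spanned by the classes $\psi^j(\bar\rho|_A)$ with $j$ prime to $p$. Hence the span of the classes $\psi^j\xi$ maps onto $K^{-1}(A)$. This span is torsion-free, and its rank is at most $|D_Y|$, which is the rank of $K^{-1}(A)$. It therefore gives a section of $K^{-1}(C(f))\to K^{-1}(A)$ which commutes with Adams operations.

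Since $K^*(A)$ is free, this section defines a $\psi^2$-invariant map $C(f)\to K^\wedge_p\wedge A$ which extends the unit map on $A$. The integer $2$ generates $\Z_p^\times$ topologically, so $J$ is the fiber of $\psi^2-1$ on $K^\wedge_p\wedge A$ \cite{Bo}. Thus our map lifts to $C(f)\to J$. The restriction of this lift to $A$ is a $K(1)$-equivalence, so it is a $K(1)$-localization. It annihilates $f$.
\end{proof}

\section{Proof of Proposition~\ref{prop:num}}\label{sec:6}

We evaluate invariants at vectors $v$ in the complex Cartan subalgebra. Put $|v|^2=(v,\bar v)$, $\zeta_n=e^{2\pi\sqrt{-1}/n}$ and
\[
s'_n(v)=\sum_\lambda\lambda(v)^n|\lambda(v)|^2.
\]
The derivatives of $c$ and $s_{n+2}$ at $v$ in the direction $\bar v$ are $|v|^2$ and $(n+2)s'_n(v)$.

\begin{lemma}\label{lem:eval}
Let $d\in D$, with $d>2$ and $d+2\notin D$. Suppose that $s_d(v)\neq0$, and that $s_e(v)=0$ for all other $e\in D$. Then
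\[
r_d=\frac{s'_d(v)}{(d+1)\,|v|^2\,s_d(v)}.
\]
\end{lemma}

\begin{proof}
The coefficient of $cs_d$ in $s_{d+2}$ is $(d+1)(d+2)r_d$. Every other monomial of degree $d+2$ has at least two factors vanishing at $v$. Differentiate in the direction $\bar v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:num} {\rm(1)}]
We have $r_2=2\,\ch_4\rho(v)/\ch_2\rho(v)$ when $c(v)=1$. Take $v$ to be the coroot of a long root. For $F_4$ and $E_7$, the nonzero values $\lambda(v)$ are $\pm1$, so $r_2=1/6$. For $E_8$, they are $\pm1$ with multiplicity $56$ and $\pm2$ with multiplicity $1$, so $r_2=1/5$.

Next we apply Lemma~\ref{lem:eval} to the vectors in the following table, where $z=\zeta_{12}+\zeta_{12}^2$ and $\eta=2+\sqrt3$. In each row, the multiset of values $\lambda(v)$ is invariant under multiplication by $\zeta_d$. Hence $s_e(v)=0$ for the other $e\in D$.
\[
\begin{array}{c|c|c|c|c|c}
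G&d&v&|v|^2&s_d(v)&s'_d(v)\\ \hline
F_4&8&(1,\zeta_8,\zeta_8^2,\zeta_8^3)&4&-60&-108\\
F_4&12&(1,\zeta_4,z,\zeta_4z)&6+2\sqrt3&12(1-\eta^6)&12(1-\eta^7)\\
E_7&14&(1,\zeta_7,\dots,\zeta_7^6,0)&7&53592&173460\\
E_8&14&(1,\zeta_7,\dots,\zeta_7^6,0)&7&1108800&5627160\\
E_7&18&(\zeta_9^{a+3b})_{0\leq a,b\leq2}&9&-18\cdot199098&-18\cdot772173
\end{array}
\]
We explain the entries.

For $F_4$, the nonzero weights are the signed coordinate vectors and $\frac12(\pm1,\pm1,\pm1,\pm1)$. In the first row, their eighth powers are $1$ and $-(1\pm1/\sqrt2)^4$, each eight times. In the second row, their values are $\zeta_{12}^a$ and $\zeta_{12}^a(1+\zeta_{12})$.

In the third and fourth rows, we use $\mathfrak{su}(8)\subset\mathfrak e_7\subset\mathfrak e_8$. Then $56=\Lambda^2+\Lambda^6$ takes the values $\pm\zeta_7^a$ and $\pm\zeta_7^ay$, where $y$ runs over the roots of $y^3+y^2-2y-1$. The $14$-th and $16$-th power sums of these roots are $3827$ and $12389$. We have $248=2\cdot56+3+\mathfrak{sl}_8+\Lambda^4$. The last two summands contribute the values $\pm\zeta_7^a$ times
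\[
1,\qquad\zeta_7^b-\zeta_7^{-b}\ (b=1,2,3),\qquad1+y,\qquad(-1\pm\sqrt{-7})/2.
\]
These four families add $14$, $-168070$, $1170890$, $-1218$ to $s_{14}$, and $14$, $-629062$, $5911724$, $-2436$ to $s'_{14}$.

In the last row, we use $\mathfrak{su}(3)^3\subset\mathfrak e_6\subset\mathfrak e_7$, with $a$ indexing the factors. The nonzero values are $\pm\zeta_9^ay$, where $y$ now runs over the roots $\zeta_9^b-\zeta_9^{-b}$ $(b=1,4,7)$ of $y^3+3y-\sqrt{-3}$. Their $18$-th and $20$-th power sums are $-199098$ and $772173$.

It remains to compute $r_{30}$. We use $\mathfrak{su}(5)\oplus\mathfrak{su}(5)\subset\mathfrak e_8$, under which
\[
248=(24,1)+(1,24)+(5,10)+(\overline5,\overline{10})+(10,\overline5)+(\overline{10},5).
\]
Let $v=(1,\zeta_5,\dots,\zeta_5^4)$ lie in the first summand, and let $\alpha$ be a coroot of the second. The nonzero values $\lambda(v)$ are $\zeta_5^a-\zeta_5^b$ once each, $\pm\zeta_5^a$ ten times each, and $\pm(\zeta_5^a+\zeta_5^b)$ five times each, where $a\neq b$. So all generators other than $s_{20}$ and $s_{30}$ vanish at $v$.

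For an invariant $f$, let $\delta_1f$ be one fifth of its derivative at $v$ in the direction $\bar v$. Let $\delta_2f$ be the coefficient of $t^2$ in the even function $f(v+t\alpha)$. Both are derivations at $v$, and $\delta_1c=\delta_2c=1$. Put $\tau=(1+\sqrt5)/2$ and $l_n=\tau^n+\tau^{-n}$. For $n=10,30$, the list of values gives
\begin{align*}
s_n(v)&=100+50\,l_n-10\cdot5^{n/4}\,l_{n/2},\\
\delta_1s_{n+2}&=\tfrac{n+2}{5}\left(100+50\,l_{n+2}-10\cdot5^{(n+2)/4}\,l_{(n+2)/2}\right),\\
\delta_2s_{n+2}&=(n+2)(n+1)(30+10\,l_n).
\end{align*}
For the last line, the sum of $\lambda(\alpha)^2$ is $2$ on $5$ and $6$ on $10$. We obtain
\begin{align*}
\delta_1s_{12}&=-15120,&\delta_1s_{32}&=-32\cdot1675510260,\\
\delta_2s_{12}&=166320,&\delta_2s_{32}&=32\cdot576755310,
\end{align*}
and $s_{30}(v)=-2289787500$. The derivation $\delta=11\delta_1+\delta_2$ satisfies $\delta c=12$ and $\delta s_{12}=0$. The only monomials of degree $32$ with at most one factor vanishing at $v$ are $cs_{30}$ and $s_{12}s_{20}$. Hence $\delta s_{32}=31\cdot32\cdot12\cdot r_{30}\,s_{30}(v)$, which gives the stated value.
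\end{proof}

For the remaining parts, recall that $R(G)$ is generated as a $\lambda$-ring by the fundamental representations at the ends of the Dynkin diagram \cite{Gu}. Their classes therefore generate $L$ as an $R$-module.

\begin{proof}[Proof of Proposition~\ref{prop:num} for $F_4$ and $E_7$]
For $F_4$, the module $L$ is generated by the classes of the sums over the short roots and over the long roots. The first is $\bar\rho$. The coordinates of the second are the ratios of the two power sums, evaluated where all decomposables of that degree vanish. We evaluate at a coroot for $d=2$, at $(1,\zeta_3,\zeta_3^2,0)$ for $d=6$, and at the vectors in the table for $d=8,12$. The ratios are $2,-8,16,-64$. This proves (2).

It follows that, for $p=3$, the projection of $L$ to the coordinates $(6,8)$ consists of integral pairs congruent modulo $3$. Likewise, for $p=5$, its projection to $(8,12)$ consists of integral pairs congruent modulo $5$. In both cases, $[1]$ and $[2]$ span all such pairs. This proves (4) for $F_4$. The representation $56$ of $E_7$ restricts to $2\cdot26+4$ on $F_4$, so restriction doubles the coordinates $m_8$ and $m_{12}$. Hence (4) also holds for $E_7$.

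At the prime $5$, the space $B(15,23)$ is a direct factor of $F_4$ \cite{MNT}. So $K^{-1}(F_4)$ maps onto the K-theory of its bottom cell $S^{15}$. An element $m\in L$ restricts to $m_8$ times the restriction of $\bar\rho$, and $m_8\in\Z_{(5)}$. Thus the class of $26$ restricts to a generator, and so does that of $56$. Therefore $S^{15}\to F_4\to E_7$ generates $\pi_{15}(E_7)=\pi_{15}(Y)\cong\Z_{(5)}$. Since $\PP^1x_{15}=x_{23}$, both $x_{15}$ and $x_{23}$ restrict to generators on $B(15,23)\subset F_4$. We may take this map as $i_Y$, which proves (5).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:num} for $E_8$]
Let $\sigma_n$ be the sum of $e^\lambda$ over the vectors of square length $2n$ in the $E_8$ lattice. The highest weights at the ends of the diagram have square lengths $2,4,8$. The vectors of square length $2$, $4$ or $6$ form one Weyl orbit each. Those of square length $8$ form two orbits, one of which consists of the doubled roots. So $L$ is generated over $R$ by the classes of $\sigma_1,\dots,\sigma_4$.

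For $d\in D$ with $d>2$, put
\[
\vartheta_d=\sum_{n\geq1}m_d(\sigma_n)q^n=q+a_2q^2+a_3q^3+\cdots.
\]
The coordinate $m_d$ vanishes on multiples of $c$, so it is a linear combination of evaluations at vectors $v$ with $c(v)=0$. For such $v$, the polynomial $\lambda\mapsto\lambda(v)^d$ is harmonic. By the theorem of Hecke and Schoeneberg \cite[Chapter 3]{Eb}, $\vartheta_d$ is a cusp form of weight $d+4$ for $SL_2(\Z)$. Counting sums of two roots gives
\[
\sigma_1^2=240+56\sigma_1+14\sigma_2+2\sigma_3+\psi^2\sigma_1.
\]
The class of the left-hand side in $Q$ is $480\bar\rho$. Hence
\begin{equation}\label{eq:rel}
7a_2+a_3=212-2^{d-1}.
\end{equation}

Let $e_4=1+240q+2160q^2+\cdots$ and $e_6=1-504q-16632q^2-\cdots$ be the Eisenstein series, and let $\Delta=q-24q^2+252q^3-\cdots$. The spaces of cusp forms of weights $12,16,18$ have dimension one, and those of weights $24,28,34$ have dimension two. So
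\begin{align*}
\vartheta_8&=\Delta,&\vartheta_{20}&=\Delta e_4^3+b_{20}\Delta^2,\\
\vartheta_{12}&=\Delta e_4,&\vartheta_{24}&=\Delta e_4^4+b_{24}\Delta^2e_4,\\
\vartheta_{14}&=\Delta e_6,&\vartheta_{30}&=\Delta e_4^4e_6+b_{30}\Delta^2e_4e_6.
\end{align*}
For $d=20,24,30$, the left-hand side of \eqref{eq:rel} is $167124-41b_{20}$, $338004+199b_{24}$ and $-153900-305b_{30}$. Therefore
\[
b_{20}=\frac{2^{10}\cdot3^3\cdot5^2}{41},\qquad b_{24}=-\frac{2^7\cdot3^3\cdot5^2\cdot101}{199},\qquad b_{30}=\frac{2^9\cdot3^3\cdot5\cdot1553}{61}.
\]
For $p=2,3,5$, these six forms are $p$-integral. Modulo $960$, we have $e_4^4\equiv1$, $b_{30}\equiv0$, and $j^{29}\equiv j^{13}$ for all $j$. This proves (3).

Finally, let $p=5$. Let $\Gamma\subset\Z_{(5)}^4$ be the lattice of index $5^6$ defined by
\begin{align*}
m_{12}-m_8&\equiv0\bmod5,\\
m_{20}-3m_{12}+2m_8&\equiv0\bmod25,\\
m_{24}-2m_{20}+2m_{12}-m_8&\equiv0\bmod125.
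\end{align*}
On $(1,x,x^3,x^4)$, the left-hand sides are $x-1$, $(x-1)^2(x+2)$ and $(x-1)^3(x+1)$. The projection of $[j]$ is $j^7(1,x,x^3,x^4)$ with $x=j^4$, so it lies in $\Gamma$. For $j=1,2,3,6$, the numbers $x$ are congruent to $1$ modulo $5$ and distinct modulo $25$. The determinant of these four vectors is a unit times the Vandermonde determinant of the $x$ times their second elementary symmetric function. It has valuation $6$. So $\Gamma$ is the projection of both $R'$ and $R$, and it is an $R$-module.

Now take $x=e_4$, which is congruent to $1$ modulo $5$. We have $b_{20}\equiv b_{24}\equiv0\bmod25$, and
\[
b_{24}-2b_{20}=-\frac{632880000}{41\cdot199}\equiv0\bmod125.
\]
Hence $(\vartheta_8,\vartheta_{12},\vartheta_{20},\vartheta_{24})$ satisfies the three congruences coefficientwise. Thus every $\sigma_n$ projects into $\Gamma$, and so does $L$. This proves (4).
\end{proof}

For $E_8$, part (4) reflects the indecomposability of $Y$, which is due to Gon\c{c}alves \cite{Gn}.

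\section{Proof of Theorems~\ref{thm:main} and \ref{thm:bounds}}\label{sec:7}

In this section, $G$ is $F_4$, $E_6$, $E_7$ or $E_8$, and $p$ is any prime. Let $N$ be the order of $\theta$ in $[\Sigma^3G,G]_{(p)}$. By \cite[Lemma 3.1]{Th1}, $(k,N)=(k',N)$ implies $\G_k\simeq_{(p)}\G_{k'}$. When $G$ has a generating subcomplex as in Section~\ref{sec:1}, the converse is proved in \cite{KKT}. As usual, we distinguish gauge groups by counting homotopy classes, but we need a different test complex.

\begin{lemma}\label{lem:count}
If $(k,N)<(k',N)$, there is a simply-connected finite complex $W$ with finite reduced integral homology such that $|[W,\G_k]|<|[W,\G_{k'}]|$ after localization at $p$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the homotopy fiber of the rationalization of $G$. It is simply-connected and has countable torsion homotopy groups, and $\Phi\to G$ is a mod $p$ homology isomorphism. Any map from a simply-connected finite complex to $\Phi$ extends over a finite complex with finite reduced homology. Indeed, the lowest rational homology is represented by spheres. Multiples of these spheres are null in $\Phi$, so we may attach cells along them and repeat. Hence $\Phi$ is a mapping telescope of such complexes $W_i$.

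The class $k\theta$ is nonzero, so it remains nonzero in
\[
[\Sigma^3G,G^\wedge_p]\cong[\Sigma^3\Phi,G^\wedge_p]\cong\varprojlim[\Sigma^3W_i,G^\wedge_p].
\]
There is no $\varprojlim^1$ term because the groups involved are finite. So there are a complex $W$ of the required kind and a map $f\colon W\to G$ with $k\theta\circ\Sigma^3f\neq0$.

Replace $W$ by the first stage of a homology decomposition on which this class is nonzero. Let $W'$ be the previous stage, so that $W/W'$ is a Moore space, with homology in degree $n$ say. Then $\dim W\leq n+1$, and the pair $(W\wedge W,W'\wedge W')$ is $(n+1)$-connected. So the reduced diagonal of $W$ deforms into $W'\wedge W'$. By \eqref{eq:hopf}, Lemma~\ref{lem:prod} and induction on $s$, the pointwise powers of $f$ satisfy
\[
k\theta\circ\Sigma^3(f^s)=s\,(k\theta\circ\Sigma^3f).
\]
Choose $s$ so that this class has order $p$. Since $k'$ has larger valuation than $k$, the map $f^s$ is annihilated by $\partial_{k'}$ but not by $\partial_k$.

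The fiber sequence of Section~\ref{sec:1} gives
\[
|[W,\G_k]|=\bigl|\operatorname{Coker}\bigl((\Omega\partial_k)_*\colon[W,\Omega G]\to[W,\Omega^4G]\bigr)\bigr|\cdot\bigl|\{g\in[W,G]\mid\partial_k\circ g\simeq0\}\bigr|,
\]
and all these sets are finite. Recall that $\partial_k=k\partial_1$. On passing from $k$ to $k'$, the first factor does not decrease and the second strictly increases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local} and Theorems~\ref{thm:main} and \ref{thm:bounds}]
By Lemma~\ref{lem:count}, we have $\G_k\simeq_{(p)}\G_{k'}$ if and only if $(k,N)=(k',N)$. Hence Proposition~\ref{prop:local} follows from Theorem~\ref{thm:order} and $\G_0\simeq G\times\Omega^4G$. Theorem~\ref{thm:bounds} follows from Proposition~\ref{prop:lower}.

For the remaining primes in Theorem~\ref{thm:main}, the classification over $S^4$ is \cite[Theorem 1.1]{HKST}. So $N$ is the $p$-primary part of $N(G)$ in all cases of that theorem. Let $M$ be a closed simply-connected $4$-manifold with second Betti number $b_2$. For odd $p$, Theriault \cite{Th2} proved that its gauge groups satisfy
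\[
\G_k(M)\simeq_{(p)}\G_k\times(\Omega^2G)^{b_2}.
\]
This gives the ``if'' part over $M$. The ``only if'' part follows from Lemma~\ref{lem:count}, since the finite number $|[W,\Omega^2G]|^{b_2}$ does not depend on $k$.
\end{proof}

\end{document}
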